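\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hardy uncertainty principle via the Heisenberg inequality]{Hardy uncertainty principle for covariant Schr\"odinger flows via the Heisenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B60, 35J10, 35Q41}
\keywords{Schr\"odinger equation, electromagnetic potentials, logarithmic convexity, uncertainty principle}

\begin{abstract}
We give a short proof of the Hardy uncertainty principle for electromagnetic Schr\"odinger equations due to Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela. It uses linear exponential weights only. The variance term which is normally discarded in proving logarithmic convexity is kept, and is bounded from below by the Heisenberg inequality. No Carleman estimate, Appell transformation or iteration is needed. The argument reaches the sharp range $\alpha\beta<4$ and requires decay in just one half-space.
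\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study how fast a nonzero solution of
\begin{equation}\label{eq:main}
  \partial_tu=i\left(\Delta_A+V_1(x)+V_2(x,t)\right)u
  \qquad\text{in }\R^n\times[0,1]
\end{equation}
can decay at both ends of the time interval. Here $\nabla_A:=\nabla-iA(x)$ and $\Delta_A:=\nabla_A^2$. For the free equation the answer is the {\it Hardy uncertainty principle} \cite{H}:

\smallskip
{\it A free wave with $u(x,0)=O(e^{-|x|^2/\beta^2})$, $u(x,1)=O(e^{-|x|^2/\alpha^2})$ and $\alpha\beta<4$ vanishes identically.}
\smallskip

Escauriaza, Kenig, Ponce and Vega extended the $L^2$ form of this statement to classes of bounded electric potentials, for $\alpha\beta<2$ in \cite{EKPV2} and for $\alpha\beta<4$ in \cite{EKPV3}; see the surveys \cite{FM,FV}. Magnetic fields were included by Barcel\'o, Fanelli, Guti\'errez, Ruiz and Vilela \cite{BFGRV} for $\alpha\beta<2$, and by Cassano and Fanelli \cite{CF} for $\alpha\beta<4$ and $A\in\mathcal C^{1,\varepsilon}_{\rm loc}$. These four proofs, and the recent one for variable metrics in \cite{FSWZZ}, have two stages.
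\begin{itemize}
\item One shows that gaussian decay persists at intermediate times. In the magnetic case this is done by logarithmic convexity for a dissipative approximation of \eqref{eq:main}, with the help of a magnetic virial identity. An Appell transformation is used to make $\alpha=\beta$.
\item One then moves the center of the gaussian weight. A Carleman estimate with cutoffs leads to $\alpha\beta<2$, and an infinite iteration leads to $\alpha\beta<4$.
\end{itemize}
The purpose of this note is to replace both stages by one differential inequality for linear weights.

Let us fix the setting. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$. For $A\in L^2_{\rm loc}(\R^n;\R^n)$, the operator $-\Delta_A$ is the self-adjoint operator associated with the closed form $\|\nabla_Af\|^2$ on $\{f\in L^2:\nabla_Af\in L^2\}$. The magnetic field is the matrix of distributions $B_{jk}:=\partial_jA^k-\partial_kA^j$. Given $F\in L^\infty([0,1];L^2)$, a solution of
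\begin{equation}\label{eq:source}
  \partial_tw=i\Delta_Aw+F
\end{equation}
is a function $w\in\mathcal C([0,1];L^2)$ satisfying the Duhamel formula. As usual, a term $iV_1w$ with $V_1$ bounded may be placed either in the source or in the generator.

Our result is the following, where $s_+:=\max\{s,0\}$.

\begin{theorem}\label{thm:hardy}
Let $n\geq2$ and $A\in L^2_{\rm loc}(\R^n;\R^n)$, and suppose that
\begin{equation}\label{eq:null}
  v^tB\equiv0\qquad\text{for some unit vector }v\in\R^n.
\end{equation}
Let $V_1\in L^\infty(\R^n;\R)$, and let $V_2$ be a measurable complex-valued function with
\begin{equation}\label{eq:V2}
  \sup_{t\in[0,1]}\left\|e^{\lambda v\cdot x}V_2(\cdot,t)\right\|_{L^\infty}<\infty
  \qquad\text{for every }\lambda\geq0.
\end{equation}
Let $u\in\mathcal C([0,1];L^2(\R^n))$ solve \eqref{eq:main}, and suppose that
\begin{equation}\label{eq:decay}
  \left\|e^{(v\cdot x)_+^2/\beta^2}u(0)\right\|+
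  \left\|e^{(v\cdot x)_+^2/\alpha^2}u(1)\right\|<\infty
\end{equation}
for some $\alpha,\beta>0$ with $\alpha\beta<4$. Then $u\equiv0$.
\end{theorem}

\begin{remark}\label{rem:contains}
Theorem \ref{thm:hardy} contains \cite[Theorem 1.1]{BFGRV}. There one assumes $n\geq3$, $\alpha\beta<2$, condition \eqref{eq:null}, $V_1$ real and bounded, and
\[
  e^{|x|^2/(\alpha t+\beta(1-t))^2}V_2\in L^\infty,\qquad
  e^{|x|^2/\beta^2}u(0),\ e^{|x|^2/\alpha^2}u(1)\in L^2,
\]
which imply \eqref{eq:V2} and \eqref{eq:decay}. One also assumes that $x^tB\in L^\infty$ and that $\int_0^1A(sx)\,ds$ converges almost everywhere. Under these two hypotheses the flow is defined in \cite[Remark 1.2]{BFGRV} by passing to the transversal gauge. That gauge has the same $B$ and the same $|u|$, and its potential is bounded, hence in $L^2_{\rm loc}$. We have no other use for the two hypotheses. The uniqueness statement of \cite{CF} is covered as well.
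\end{remark}

\begin{remark}
Free gaussian waves satisfy \eqref{eq:decay} whenever $\alpha\beta>4$, so the constant cannot be raised. For the endpoint see \cite{EKPV3,CEKPV,FS}. We neither use nor reprove the gaussian estimates at intermediate times obtained in \cite{BFGRV,CF}. Condition \eqref{eq:null}, which is relaxed to a smallness condition in \cite{FSWZZ}, is essential to our argument. In dimension two it forces $B\equiv0$.
\end{remark}

To state the inequality on which the proof rests, set
\[
  \|f\|_\lambda:=\|e^{\lambda v\cdot x}f\|,
\]
and let $\E$ be the class of measurable maps $f:[0,1]\to L^2$ such that $\sup_t\|f(t)\|_\lambda<\infty$ for every $\lambda\geq0$.

\begin{theorem}[improved logarithmic convexity]\label{thm:convex}
Let $A$ and $v$ be as in Theorem \ref{thm:hardy}. Let $w,F\in\E$, where $w$ solves \eqref{eq:source} and $w(t)\neq0$ for all $t$. Given a smooth function $y:[0,1]\to(0,\infty)$, define
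\begin{equation}\label{eq:Phi}
  \Phi(r,t):=\log\|w(t)\|_{r/y(t)},\qquad r>0.
\end{equation}
Fix $r>0$ and $0\leq\kappa<1$, and suppose that $\|F(t)\|_{r/y(t)}\leq m\|w(t)\|_{r/y(t)}$ for all $t$. Then there is a measurable function $h(t)$, with $|h|\leq m$, such that
\begin{equation}\label{eq:convex}
  \partial_t\left[y^2(\Phi_t-h)\right]+ryy''\,\Phi_r
  \geq\frac{4\kappa^2r^2}{y^2\,\Phi_{rr}}-\frac{m^2y^2}{2(1-\kappa^2)}.
\end{equation}
This is meant weakly: the inequality holds after integration in $t$ against any smooth $\psi\geq0$ with $\psi(0)=\psi(1)=0$, the first term being read as
\begin{equation}\label{eq:weak}
  -\Big[y^2\psi'\,\Phi\Big]_{t=0}^{t=1}+\int_0^1\left((y^2\psi')'\,\Phi+y^2\psi'h\right)dt.
\end{equation}
\end{theorem}

The number $4$ is easy to see when $F=0$. Take $y^2=\alpha^2t^2+\beta^2(1-t)^2$, define $\theta$ by $\tan\theta=\alpha t/(\beta(1-t))$, and view $(r,\theta)$ as polar coordinates in a quadrant. As $\kappa\to1$, inequality \eqref{eq:convex} gives
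\[
  \Phi_{rr}+\frac{\Phi_r}{r}+\frac{\Phi_{\theta\theta}}{r^2}
  \geq\Phi_{rr}+\frac{4}{\alpha^2\beta^2\,\Phi_{rr}}\geq\frac4{\alpha\beta}.
\]
By \eqref{eq:decay}, on the two edges $\Phi$ lies below $r^2/4+C$, a function with Laplacian $1$. If $4/(\alpha\beta)>1$, this is incompatible with quadratic growth of $\Phi$.

The proof is organized as follows:
\begin{itemize}
\item condition \eqref{eq:null} separates the variables, and the magnetic field drops out (Lemma \ref{lem:gauge});
\item two commutators in one variable and the Heisenberg inequality give Theorem \ref{thm:convex};
\item the case $y\equiv1$, together with a heat bound (Lemma \ref{lem:heat}), shows that $u\in\E$ and that $\Phi$ grows at most quadratically;
\item the average of \eqref{eq:convex} against $\sin2\theta$ is an ordinary differential inequality in $r$, which forces growth at least like $r^2\log r$.
\end{itemize}

\begin{remark}
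Several ingredients are borrowed. The differentiation in Section \ref{sec:convex} is the method of Agmon and Nirenberg \cite{AN}, in the form given in \cite[Lemma 2]{EKPV2} and \cite[Lemma 2]{EKPV3}. Linear weights appear in \cite{KPV,EKPV1,CEKPV}, and $y^{-2}$ is the extremal gaussian profile of \cite{EKPV3} when $\alpha\beta=4$. Smoothing by the heat flow of $-\Delta_A-V_1$ comes from \cite{EKPV2,BFGRV}, and Lemma \ref{lem:heat} is the standard argument of Davies \cite{D}. Averaging against a sine is a classical way to prove the Phragm\'en--Lindel\"of principle \cite{A}. One-sided decay of Fourier pairs was considered in \cite{N}, and Hilbert-space-valued Schr\"odinger equations in \cite{S}. What we have not found in earlier work is the term $1/\Phi_{rr}$ in \eqref{eq:convex}, and the deduction of uniqueness from it.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

After a rotation we may take $v=e_1$, and we write $x=(x_1,x')$.

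\subsection{The axial gauge}
The first lemma removes the magnetic field.

\begin{lemma}\label{lem:gauge}
Assume \eqref{eq:null}. There is a strongly continuous family of unitary operators $U(t)$ on $L^2$, preserving every norm $\|\cdot\|_\lambda$, such that whenever $w$ solves \eqref{eq:source},
\[
  \partial_t(Uw)=i\partial_1^2(Uw)+UF
\]
in the sense of the Duhamel formula.
\end{lemma}

\begin{proof}
Choose a real $\chi\in\mathcal C_0^\infty(\R)$ with $\int\chi=1$, and put
\[
  \varphi(x):=\int_\R\chi(a)\int_a^{x_1}A^1(s,x')\,ds\,da.
\]
Condition \eqref{eq:null} says that $\partial_kA^1=\partial_1A^k$. Hence
\[
  \partial_1\varphi=A^1,\qquad
  \partial_k\varphi=A^k-\int_\R\chi(a)A^k(a,x')\,da\quad(k\geq2).
\]
This is immediate for smooth $A$, and follows in general by mollifying $A$. Thus $\varphi\in H^1_{\rm loc}$ and $A-\nabla\varphi=(0,A'(x'))$, with $A'\in L^2_{\rm loc}(\R^{n-1};\R^{n-1})$.

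By the product rule, $e^{-i\varphi}\nabla_Af=\nabla_{A-\nabla\varphi}(e^{-i\varphi}f)$. So $e^{-i\varphi}(-\Delta_A)e^{i\varphi}$ is the operator with form $\|\partial_1f\|^2+\|(\nabla_{x'}-iA')f\|^2$. This is the sum of the forms of $-\partial_1^2$ and of $L:=-\Delta_{A'}$, two nonnegative self-adjoint operators acting in separate variables. Therefore
\[
  e^{-i\varphi}e^{it\Delta_A}e^{i\varphi}=e^{it\partial_1^2}e^{-itL}.
\]
Set $U(t):=e^{itL}e^{-i\varphi}$. It acts unitarily on $L^2(dx')$ for each fixed $x_1$, so it preserves $\|\cdot\|_\lambda$. Since $U(t)e^{i(t-s)\Delta_A}=e^{i(t-s)\partial_1^2}U(s)$, it carries one Duhamel formula into the other.
\end{proof}

\subsection{The heat flow}
The operator $H:=-\Delta_A-V_1$ is self-adjoint and bounded below by $-M_1$, where $M_1:=\|V_1\|_{L^\infty}$.

\begin{lemma}\label{lem:heat}
For $\Re z>0$, $\lambda\geq0$ and $f\in L^2$,
\[
  \|e^{-zH}f\|_\lambda\leq\exp\left(M_1\Re z+\frac{\lambda^2|z|^2}{\Re z}\right)\|f\|_\lambda.
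\]
\end{lemma}

\begin{proof}
The weight $\omega:=e^{\lambda\min\{x_1,R\}}$ is bounded and satisfies $|\nabla\omega|\leq\lambda\omega$, so multiplication by $\omega^2$ preserves the form domain. For $s>0$, the function $g(s):=e^{-szH}f$ lies in the domain of $H$, and
\begin{align*}
  \tfrac12\tfrac{d}{ds}\|\omega g\|^2
  &=-\Re\left[z(Hg,\omega^2g)\right]\\
  &\leq-\Re z\,\|\omega\nabla_Ag\|^2+2\lambda|z|\,\|\omega\nabla_Ag\|\,\|\omega g\|+M_1\Re z\,\|\omega g\|^2\\
  &\leq\left(M_1\Re z+\lambda^2|z|^2/\Re z\right)\|\omega g\|^2.
\end{align*}
Integrate over $0<s<1$ and let $R\to\infty$.
\end{proof}

\subsection{Weighted norms}\label{subsec:norms}
We have $\|g\|_\lambda^2\leq\|g\|\,\|g\|_{2\lambda}$, and $|x_1|^je^{\lambda x_1}\leq C(1+e^{2\lambda x_1})$ for $\lambda>0$ and $j\geq0$. Hence, on a set of functions $g$ bounded in every $\|\cdot\|_\lambda$, convergence in $L^2$ implies convergence of $x_1^je^{\lambda x_1}g$ in $L^2$, locally uniformly in $\lambda>0$.

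Let $w$, $y$ and $\Phi$ be as in Theorem \ref{thm:convex}, and let $f:=e^{rx_1/y}w$. For a symmetric operator $T$, we denote its mean and standard deviation in the state $f$ by
\[
  \langle T\rangle:=\frac{(Tf,f)}{\|f\|^2},\qquad
  \sigma_T:=\frac{\|(T-\langle T\rangle)f\|}{\|f\|}.
\]
Differentiating $\Phi=\frac12\log\int e^{2rx_1/y}|w|^2\,dx$ in $r$ gives
\begin{equation}\label{eq:Phir}
  \Phi_r=\frac{\langle x_1\rangle}{y},\qquad
  \Phi_{rr}=\frac{2\sigma_{x_1}^2}{y^2}>0.
\end{equation}
By the preceding paragraph, $\Phi$, $\Phi_r$ and $\Phi_{rr}$ are continuous on $(0,\infty)\times[0,1]$.

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

By Lemma \ref{lem:gauge} we may assume that $\partial_tw=i\partial_1^2w+F$. Put
\[
  f:=e^{rx_1/y}w,\qquad G:=e^{rx_1/y}F,\qquad
  h(t):=\frac{\Re(G,f)}{\|f\|^2},\qquad m(t):=\frac{\|G\|}{\|f\|}.
\]
Then $|h(t)|\leq m(t)\leq m$, and it suffices to prove \eqref{eq:convex} with $m(t)$ in place of $m$.

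\subsection{Step I: the smooth case}
Suppose that all $x_1$-derivatives of $w$ and $F$ belong to $\E$. Then every $x_1^j\partial_1^lf$ is Lipschitz in $t$ with values in $L^2$, which justifies the following computation for almost every $t$. We have
\[
  \partial_tf=\frac r{y^2}Pf+\mathcal Af+G,\qquad
  P:=-2iy\,\partial_1-y'x_1,\qquad
  \mathcal A:=i\Big(\partial_1^2+\frac{r^2}{y^2}\Big).
\]
Here $P$ is symmetric and $\mathcal A$ is skew-symmetric. Since $[P,\mathcal A]=2iy'\partial_1$,
\begin{equation}\label{eq:comm}
  P_t+[P,\mathcal A]=-y''x_1,\qquad [x_1,P]=2iy.
\end{equation}
Let $p(t):=\langle P\rangle$. Differentiating $\Phi=\log\|f\|$ in $t$ gives
\begin{equation}\label{eq:first}
  y^2(\Phi_t-h)=rp.
\end{equation}
Differentiating $p$, and then using \eqref{eq:comm} and \eqref{eq:Phir}, we get
\begin{align}
  p'&=\langle P_t\rangle+\frac{2\Re(\partial_tf,(P-p)f)}{\|f\|^2}\notag\\
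  &=\langle P_t+[P,\mathcal A]\rangle+\frac{2r}{y^2}\sigma_P^2+\frac{2\Re(G,(P-p)f)}{\|f\|^2}\notag\\
  &\geq-yy''\Phi_r+\frac{2r}{y^2}\sigma_P^2-2m(t)\sigma_P.\label{eq:second}
\end{align}
The second identity in \eqref{eq:comm} and the Cauchy--Schwarz inequality give the Heisenberg inequality $2y=|\langle[x_1,P]\rangle|\leq2\sigma_{x_1}\sigma_P$. By \eqref{eq:Phir} it reads
\begin{equation}\label{eq:heis}
  \sigma_P^2\geq\frac2{\Phi_{rr}}.
\end{equation}
Multiply \eqref{eq:second} by $r$, and use
\[
  2r\,m(t)\sigma_P\leq2(1-\kappa^2)\frac{r^2}{y^2}\sigma_P^2+\frac{m(t)^2y^2}{2(1-\kappa^2)}.
\]
Together with \eqref{eq:first} and \eqref{eq:heis}, this proves \eqref{eq:convex} almost everywhere. The function $p$ is Lipschitz, so two integrations by parts give the weak form.

\subsection{Step II: mollification}
In general, convolve $w$ and $F$ in the variable $x_1$ with a standard mollifier supported in $[-\delta,\delta]$. The resulting pair $w_\delta,F_\delta$ solves the same equation, and all their $x_1$-derivatives belong to $\E$. Convolution increases $\|\cdot\|_\lambda$ by at most a factor $e^{\lambda\delta}$. As $\delta\to0$, we have $w_\delta(t)\to w(t)$ in $L^2$ uniformly in $t$, and $F_\delta(t)\to F(t)$ in $L^2$ for each $t$. In particular Step I applies to $w_\delta$ for small $\delta$.

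By Section \ref{subsec:norms}, the corresponding functions $\Phi$, $\Phi_r$ and $1/\Phi_{rr}$ converge uniformly in $t$, while $h(t)$ and $m(t)$ converge boundedly. The weak form of \eqref{eq:convex} involves nothing else, so it passes to the limit. \qed

\medskip
The case $y\equiv1$ gives the usual convexity bound.

\begin{corollary}\label{cor:convex}
Let $w,F$ be as in Theorem \ref{thm:convex}. If $\lambda>0$ and $\|F(t)\|_\lambda\leq m\|w(t)\|_\lambda$ for all $t$, then
\[
  \|w(t)\|_\lambda\leq e^{2m+m^2}\max\left\{\|w(0)\|_\lambda,\|w(1)\|_\lambda\right\}.
\]
\end{corollary}

\begin{proof}
With $y\equiv1$, $r=\lambda$ and $\kappa=0$, inequality \eqref{eq:convex} says that the continuous function $\Phi(\lambda,t)-\int_0^th+m^2t^2/4$ is convex on $[0,1]$. Its maximum is therefore attained at an endpoint.
\end{proof}

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:proof}

Suppose that $u\not\equiv0$, and let $M:=M_1+\sup_t\|V_2(\cdot,t)\|_{L^\infty}$. By the Duhamel formula and Gronwall's lemma, $u(t)\neq0$ for every $t$. Since $\lambda x_1\leq(x_1)_+^2/\beta^2+\beta^2\lambda^2/4$, and likewise with $\alpha$, assumption \eqref{eq:decay} gives
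\begin{equation}\label{eq:ends}
  \log\|u(0)\|_\lambda\leq\frac{\beta^2\lambda^2}4+C,\qquad
  \log\|u(1)\|_\lambda\leq\frac{\alpha^2\lambda^2}4+C\qquad(\lambda\geq0).
\end{equation}
In this section, constants $C$ without a subscript do not depend on $\lambda$, $r$ or $t$.

\subsection{Step I: exponential decay at intermediate times}
We first show that $u\in\E$. By \eqref{eq:V2}, $V_2u\in\E$. For $0<\epsilon\leq1$, set
\[
  u_\epsilon(t):=e^{-\epsilon H}u(t)
  =e^{-(\epsilon+it)H}u(0)+i\int_0^te^{-(\epsilon+i(t-s))H}(V_2u)(s)\,ds.
\]
Lemma \ref{lem:heat} shows that $u_\epsilon\in\E$. Moreover, $u_\epsilon$ solves \eqref{eq:source} with the source
\[
  F_\epsilon:=iV_1u_\epsilon+ie^{-\epsilon H}(V_2u)\in\E.
\]

Fix $\lambda>0$. By Lemma \ref{lem:heat} with $z=\epsilon$, the three norms
\[
  \|u_\epsilon(0)\|_\lambda,\qquad\|u_\epsilon(1)\|_\lambda,\qquad\|e^{-\epsilon H}(V_2u)(t)\|_\lambda
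\]
are bounded by a constant $C_\lambda$ independent of $\epsilon$ and $t$. On the other hand, the function
\[
  (\epsilon,t)\mapsto\left\|\min\{1,e^{\lambda x_1}\}\,e^{-\epsilon H}u(t)\right\|
\]
is continuous on $[0,1]^2$, and it is positive because $e^{-\epsilon H}$ is injective. Hence $\|u_\epsilon(t)\|_\lambda\geq c_\lambda>0$, uniformly in $\epsilon$ and $t$.

Corollary \ref{cor:convex} thus applies to $u_\epsilon$ with $m=M_1+C_\lambda/c_\lambda$, and it bounds $\|u_\epsilon(t)\|_\lambda$ uniformly in $\epsilon$ and $t$. Letting $\epsilon\to0$, Fatou's lemma gives $u\in\E$.

We can now take $w=u$ and $F=i(V_1+V_2)u$, for which $m=M$ is admissible with every weight. Corollary \ref{cor:convex} and \eqref{eq:ends} yield
\begin{equation}\label{eq:upper}
  \log\|u(t)\|_\lambda\leq C(1+\lambda^2)\qquad(\lambda>0,\ 0\leq t\leq1).
\end{equation}

\subsection{Step II: averaging in time}
Put $k:=\alpha\beta<4$, fix $\kappa$ with $k/4<\kappa<1$, and choose
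\[
  y(t):=\sqrt{\alpha^2t^2+\beta^2(1-t)^2},\qquad\psi(t):=\frac{t(1-t)}{y(t)^2}.
\]
Differentiation gives
\[
  yy''=\frac{k^2}{y^2},\qquad
  y^2\psi'=\frac{\beta^2(1-t)^2-\alpha^2t^2}{y^2},\qquad
  (y^2\psi')'=-\frac{4k^2\psi}{y^2}.
\]
In particular $y^2\psi'$ decreases from $1$ to $-1$, so $d\mu:=2k^2\psi\,y^{-2}\,dt$ is a probability measure on $[0,1]$. Define $\Phi$ by \eqref{eq:Phi} with $w=u$, and let
\[
  J(r):=\int_0^1\Phi(r,t)\,d\mu(t).
\]
By Section \ref{subsec:norms}, $J\in\mathcal C^2(0,\infty)$, and we may differentiate under the integral sign. Testing \eqref{eq:convex} against $\psi$, with $m=M$, we obtain
\begin{equation}\label{eq:tested}
  \Phi(r,0)+\Phi(r,1)-2J+\frac r2J'
  \geq\frac{r^2}2\int_0^1\frac{4\kappa^2}{k^2\,\Phi_{rr}}\,d\mu-C.
\end{equation}
Since $y(0)=\beta$ and $y(1)=\alpha$, \eqref{eq:ends} gives $\Phi(r,0)+\Phi(r,1)\leq r^2/2+C$. By the inequality between arithmetic and geometric means,
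\[
  \frac{4\kappa^2}{k^2\,\Phi_{rr}}\geq\frac{4\kappa}k-\Phi_{rr}.
\]
Inserting these two bounds in \eqref{eq:tested}, we arrive at
\begin{equation}\label{eq:ode}
  r^2J''+rJ'-4J\geq\eta r^2-C,\qquad\eta:=\frac{4\kappa}k-1>0.
\end{equation}

\subsection{Step III: the contradiction}
Let $g(r):=J(r)/r^2$. Inequality \eqref{eq:ode} becomes $(r^5g')'\geq\eta r^3-Cr$. Integrating twice from $r=1$, we find
\[
  g'(r)\geq\frac{\eta}{4r}-\frac C{r^3},\qquad
  g(r)\geq\frac\eta4\log r-C\qquad(r\geq1).
\]
But $y$ is bounded away from zero, so \eqref{eq:upper} shows that $g$ is bounded above on $[1,\infty)$. This contradiction proves that $u\equiv0$. \qed

\end{document}
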